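\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label={(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MAP}{\mathcal{M}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[1]{\langle#1\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{When are MAP estimates Bayes estimators?\\ A characterization of Gaussian series priors}
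\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conditional mean is the Bayes estimator for one and the same loss in every experiment. We ask whether this can also be true of the maximum a posteriori (MAP) estimate if the loss is allowed to depend on the prior. For priors given by a series of $d$ terms with independent, identically distributed, log-concave coefficients, we give a complete answer. A continuous loss that makes the MAP estimate the Bayes estimator in all injective linear inverse problems with Gaussian noise always exists for $d=1$. For $2\le d<\infty$, it exists if and only if the density of the coefficients is positive and differentiable. For $d=\infty$, it exists if and only if the prior is Gaussian. The last result requires neither log-concavity nor more than lower semicontinuity of the loss. Its source is a decoupling phenomenon: under any non-Gaussian series prior, finitely many additional measurements can move the MAP estimate to that of arbitrary other data while changing the posterior arbitrarily little. For uniform priors, we also exclude continuous convex losses that are tailored to a given injective forward operator. This answers in the negative a question of Clason, Helin, Kretschmann, and Piiroinen on generalized MAP estimates.
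\end{abstract}

\section{Introduction}

The solution of a Bayesian inverse problem is a probability measure, but what is reported is usually a single point. Decision theory prescribes how to choose it: one fixes a loss $L(a,x)$ for reporting $a$ when the truth is $x$ and minimizes its posterior expectation. The squared error leads to the conditional mean. The point most often computed in large-scale problems, however, is the \emph{maximum a posteriori (MAP) estimate}, which minimizes a functional
\begin{equation}\label{eq:tik}
I(x)=\tfrac12\norm{Ax-y}^2+R(x)
\end{equation}
built from the forward operator $A$, the data $y$, and a penalty $R$ that encodes the prior. Its textbook justification is only asymptotic, through $0$--$1$ losses of vanishing radius; see \cite{BD19} for the limitations of this argument.

In infinite dimensions, much work has gone into showing that minimizers of \eqref{eq:tik} are most likely points in the sense of small ball probabilities. This is known for Gaussian priors \cite{DLSV13,Lam23}, for Besov priors with $p=1$ \cite{ABDH18}, and, in a weaker sense, for further product priors \cite{HB15,AKLS22}. Clason, Helin, Kretschmann, and Piiroinen \cite{CHKP19} introduced generalized modes to cover priors with strict bounds and proved the corresponding result for uniform priors. None of this says that the MAP estimate is a good decision, and \cite{CHKP19} closes by asking whether the generalized MAP estimate is a proper Bayes estimator.

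The question goes back to Burger and Lucka \cite{BL14}. They showed that in finite dimensions and for convex Lipschitz continuous $R$, the MAP estimate is the Bayes estimator for the convex loss
\begin{equation}\label{eq:BL}
\tfrac12\norm{A(a-x)}^2+D_R(a,x),
\end{equation}
where $D_R(a,x)=R(a)-R(x)-R'(x)(a-x)$ is the Bregman distance. This was extended to other log-concave models in \cite{BDS16,Per19,DL21} and, with a renormalized Bregman distance, to differentiable priors in infinite dimensions in \cite{HB15}. These results leave two issues. First, they rest on an integration by parts that fails if the prior density jumps. Second, the loss changes with the forward operator and the noise level, although the consequences of an error do not depend on how the data were collected. In particular, such losses cannot be used to compare two experiments. In the opposite direction, it is known that no single loss yields the mode of all densities, or of all unimodal ones \cite{Hei14,DF20,HF22}. These theorems concern far larger classes than the posteriors of one prior and say nothing about the latter.

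The contribution of this work is threefold. First, we determine which log-concave series priors admit a \emph{MAP loss}, i.e., a loss that depends only on the prior and whose Bayes estimates are the MAP estimates (Theorem~\ref{thm:main}). In finite dimensions such losses exist for all smooth log-concave priors, but from dimension two on they are ruled out by hard constraints and by the kinks that promote sparsity. In infinite dimensions, only Gaussian priors remain. Second, we identify the mechanism behind the last statement. The posterior integrates out the high frequencies of the unknown, whereas \eqref{eq:tik} optimizes over them. For every non-Gaussian series prior, this discrepancy can be amplified until the MAP estimate is unrelated to the posterior (Theorem~\ref{thm:decouple}). For uniform and Besov priors, the MAP estimate can even be far from a sharply concentrated posterior when the data are drawn from the model (Theorem~\ref{thm:typical}). Third, we show that for the uniform priors of \cite{CHKP19}, there is no analogue of \eqref{eq:BL} for any injective forward operator (Theorem~\ref{thm:convex}).

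Several ideas are borrowed. That optimizing over many nuisance parameters creates a bias goes back to Neyman and Scott \cite{NS48}, and Lassas and Siltanen \cite{LS04} used the central limit theorem to separate posterior and MAP estimate for discretized total variation priors. Our finite-dimensional obstruction starts from a first-order condition in the spirit of Osband's principle \cite{Gne11}, which we derive by the envelope argument of \cite{MS02}.

\bigskip
Section~\ref{sec:setting} fixes the setting and states the classification. Section~\ref{sec:finite} treats finite-dimensional log-concave priors, and Section~\ref{sec:infinite} infinite series. Convex losses that may depend on the forward operator are the subject of Section~\ref{sec:convex}.

\section{Bayes estimates and MAP losses}\label{sec:setting}

Let $d\in\N\cup\{\infty\}$, and let $X$ be a real Banach space with Schauder basis $\{\phi_k\}_{k\le d}$. We write $x=\sum_k x_k\phi_k$ and $P_Mx:=\sum_{k\le M}x_k\phi_k$. The \emph{series prior} $\mu_0$ is the law of $\sum_k\xi_k\phi_k$, where the $\xi_k$ are independent with a common density $\rho$. Except in Section~\ref{sec:finite}, the following is assumed throughout.

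\begin{assumption}\label{ass:prior}
The density $\rho$ is upper semicontinuous and attains its maximum at $0$, the series converges almost surely, and the functional
\[
R:X\to[0,\infty],\qquad R(x):=\sum_k J(x_k),\qquad J(s):=\log\frac{\rho(0)}{\rho(s)},
\]
has compact sublevel sets.
\end{assumption}

For $d=\infty$, convergence of the series implies $\norm{\phi_k}\to0$. The closed set
\[
S:=\big\{x\in X: x_k\in\overline{\{\rho>0\}}\text{ for all }k\big\}
\]
carries $\mu_0$ and contains all points at which $R$ is finite.

\begin{example}
The uniform priors of \cite{CHKP19} correspond to $X=c_0$, $\phi_k=\gamma_ke_k$ with $0<\gamma_k\to0$, and $\rho$ uniform on $[-1,1]$. Here $S$ is compact and $R$ is its indicator function. The Besov priors of \cite{LSS09} correspond to a weighted wavelet basis and $J(s)=|s|^p$, where $p=2$ is the Gaussian case. Cauchy priors on $c_0$ are covered as well.
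\end{example}

A \emph{linear problem} $(A,y)$ consists of a bounded linear operator $A$ from $X$ to a separable Hilbert space $Y$ and data $y\in Y$; the noise covariance is absorbed into $A$. The posterior is
\[
\mu^y(\di x)=\frac1{Z}e^{-\Phi(x)}\mu_0(\di x),\qquad \Phi(x):=\tfrac12\norm{Ax-y}_Y^2 .
\]
By \emph{MAP estimates} we mean the minimizers of $I:=\Phi+R$. They form a nonempty compact set $\MAP(A,y)$. For uniform priors, these are exactly the generalized MAP estimates by \cite[Sec.~5]{CHKP19}; for other priors, see the works cited in the introduction.

\begin{definition}\label{def:loss}
A \emph{loss} is a function $L:S\times S\to[0,\infty]$ that is Borel measurable in its second argument. It is \emph{regular} if it is finite, jointly continuous, and vanishes exactly on the diagonal. A \emph{Bayes estimate} is a point at which the posterior risk
\[
r(a):=\int L(a,x)\,\mu^y(\di x),\qquad a\in S,
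\]
attains a finite minimum. We say that $L$ \emph{induces the MAP estimate} in $(A,y)$ if Bayes estimates exist and all belong to $\MAP(A,y)$. We call $L$ a \emph{MAP loss} for $\mu_0$ if this holds for all injective $A$ and all $y$.
\end{definition}

A loss is not required to be convex, symmetric, or bounded, and it may depend on the prior in any way. We can now state the classification.

\begin{theorem}\label{thm:main}
Let $\rho$ be log-concave. Then $\mu_0$ admits a regular MAP loss if and only if one of the following holds:
\begin{enumerate}
\item $d=1$;
\item $2\le d<\infty$, and $\rho$ is positive and differentiable on $\R$;
\item $d=\infty$, and $\rho$ is Gaussian.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:noloss}. Its individual parts hold in greater generality. In particular, the negative result for $d=\infty$ does not depend on injectivity and already holds for problems with finitely many data.

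\section{Finite-dimensional priors}\label{sec:finite}

In this section, $X=\R^d$ and $\mu_0$ is any prior with density proportional to $e^{-R}$, where $R:\R^d\to(-\infty,\infty]$ is convex and lower semicontinuous. The set $S$ is the closure of $\{R<\infty\}$. If $A$ is injective, then $Q:=A^*A$ is positive definite, and the unique MAP estimate $a$ is characterized by $A^*y-Qa\in\partial R(a)$. Every positive definite $Q$ and every value of $A^*y$ can occur.

\subsection{Construction of MAP losses}

The loss in \ref{it:smooth} below replaces the prior by a tangent exponential, a device familiar from variational bounds on the marginal likelihood \cite{JGJS99}.

\begin{proposition}\label{prop:positive}
The following are regular MAP losses:
\begin{enumerate}
\item\label{it:one} for $d=1$ and any $R$, $\displaystyle L(a,x):=\int_x^a(t-x)\,e^{-D_R(2t-x,\,t)}\,\di t$;
\item\label{it:smooth} for any $d<\infty$ and finite, differentiable $R$, $L(a,x):=|a-x|^2e^{D_R(x,a)}$.
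\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Ad \ref{it:one}:} The integrand is defined for almost every $t$, and $0\le L(a,x)\le\frac12(a-x)^2$. Since $e^{-R}$ has at most two discontinuities, $L$ is continuous by dominated convergence. It is positive for $a\ne x$, because $2t-x$ is interior to $S$ for $t$ near $x$ and between $x$ and $a$. By Fubini's theorem, $r$ is locally absolutely continuous. Substituting $x=t+u$, we obtain for almost every $t\in S$ that
\[
r'(t)=-c(t)\int u\,e^{-R(t+u)-R(t-u)-Qu^2/2}\,e^{-I'(t)u}\,\di u
\]
with $c(t)>0$. The middle factor is even in $u$ and positive near $0$. Hence $r'(t)$ has the sign of $I'(t)$, and $r$ and $I$ have the same unique minimizer.

\emph{Ad \ref{it:smooth}:} A differentiable convex function is continuously differentiable, so $L$ is regular. The function $T_a(x):=R(a)+R'(a)(x-a)+\Phi(x)$ is quadratic with Hessian $Q$; let $h_a$ be its minimizer. With constants independent of $a$,
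\[
r(a)=c\int|a-x|^2e^{-T_a(x)}\,\di x=c'\,e^{-\min T_a}\big(|h_a-a|^2+\tr Q^{-1}\big).
\]
The MAP estimate $\hat a$ is the only point with $h_a=a$. By convexity, $\min T_a\le T_a(\hat a)\le I(\hat a)=\min T_{\hat a}$. Thus both factors are minimal at $\hat a$, and the second one only there.
\end{proof}

\subsection{Kinks and constraints}

Suppose now that $L$ is a MAP loss, on which we impose no regularity. Consider a Lipschitz path $s\mapsto(a_s,g_s)$, $s\in[0,1]$, with $g_s\in\partial R(a_s)$. We set
\[
\ell_s(x):=L(a_s,x)e^{-R(x)},\qquad w_s(x):=e^{g_s\cdot(x-a_s)}w(x-a_s)
\]
for any function $w$ on $\R^d$, where $\ell_s:=0$ wherever $R=\infty$. We write $\pair{f,h}:=\int fh\,\di x$.

\begin{lemma}\label{lem:envelope}
For every $\eps>0$, we have $\sup_s\int\ell_s(x)e^{-\eps|x|^2}\di x<\infty$. For all even $w\in C_c^\infty(\R^d)$ and $s<s'$,
\begin{equation}\label{eq:envelope}
\pair{\ell_{s'}-\ell_s,w_s}=\int_s^{s'}\pair{\ell_t-\ell_{s'},\partial_tw_t}\,\di t .
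\end{equation}
\end{lemma}
\begin{proof}
First let $w(u)=e^{-u\cdot Qu/2}$ with $Q$ positive definite. Up to a constant factor, $w_s$ is the likelihood of an injective problem with $A^*y=g_s+Qa_s$, whose MAP estimate is $a_s$. Therefore
\begin{equation}\label{eq:opt}
m(s):=\pair{\ell_s,w_s}<\infty\qquad\text{and}\qquad m(s)\le\pair{\ell_t,w_s}\quad\text{for all }s,t.
\end{equation}
For $Q=\eps\,\mathrm{Id}$, the functions $w_s$ are bounded from below by a fixed multiple of $e^{-\eps|x|^2}$ and from above by a fixed multiple of the function $w_0$ that belongs to $Q=\frac\eps2\mathrm{Id}$. Taking $t=0$ in \eqref{eq:opt} gives the first claim.

For any $Q$, \eqref{eq:opt} yields
\[
\pair{\ell_{s'},w_{s'}-w_s}\le m(s')-m(s)\le\pair{\ell_s,w_{s'}-w_s},
\]
so $m$ is Lipschitz continuous. The function $s'\mapsto\pair{\ell_s,w_{s'}}-m(s')$ is nonnegative and vanishes at $s'=s$. Hence $m'(s)=\pair{\ell_s,\partial_sw_s}$ for almost every $s$. Integrating, and subtracting $\pair{\ell_{s'},w_{s'}-w_s}$ on both sides, gives \eqref{eq:envelope} for Gaussian $w$.

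Consider the Banach space of $C^1$ functions with finite norm $\norm{w}:=\sup_u(|w(u)|+|\nabla w(u)|)e^{|u|^2/4}$. There we have $|w_t(x)|+|\partial_tw_t(x)|\le C\norm{w}e^{-|x|^2/8}$. By the first claim, the functions $w$ for which \eqref{eq:envelope} holds with a measurable integrand thus form a closed subspace. It contains the Gaussians with $Q$ near $\mathrm{Id}$. Differentiating with respect to $Q$, it contains $p(u)e^{-|u|^2/2}$ for all even polynomials $p$, and by Taylor expansion $\cos(\zeta\cdot u)e^{-|u|^2/2}$ for all $\zeta\in\R^d$. Fourier inversion of $w(u)e^{|u|^2/2}$ shows that it contains every even $w\in C_c^\infty(\R^d)$.
\end{proof}

Identity \eqref{eq:envelope} says that the derivative of the loss along the path is orthogonal to all even functions, up to an exponential weight. In two situations, this forces the derivative to vanish.

\begin{lemma}\label{lem:const}
We have $\ell_0=\ell_1$ almost everywhere on the open set $U$ in each of the following cases:
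\begin{enumerate}
\item\label{it:two} there is $v\ne0$ with $g_s+v\in\partial R(a_s)$ for all $s$, and $U=\{x: v\cdot(x-a_0)\ne0\}$;
\item\label{it:reflect} $U=\{x: 2a_s-x\notin S\text{ for all }s\in[0,1]\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h\in C_c^\infty(U)$, fix $s$, and set $k(u):=h(a_s+u)e^{-g_s\cdot u}$. We claim that for $s'>s$ close to $s$,
\begin{equation}\label{eq:boot}
\pair{\ell_{s'}-\ell_s,h}=\int_s^{s'}\pair{\ell_t-\ell_{s'},h_t}\,\di t,\qquad \norm{h_t}_{C^j}\le C\norm{h}_{C^{j+1}}\quad(j=0,1),
\end{equation}
with smooth functions $h_t$ supported in a compact subset of $U$. This subset, the constant $C$, and the admissible size of $s'-s$ depend on $h$ only through a compact subset of $U$ containing $\supp h$, and not on $s$.

\emph{Ad \ref{it:two}:} Monotonicity of $\partial R$ gives $|v\cdot(a_s-a_t)|\le(a_s-a_t)\cdot(g_s-g_t)\le C|s-t|^2$, so $v\cdot a_s$ is constant. Hence $k$ vanishes near $\{v\cdot u=0\}$, and
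\[
\tilde w(u):=\frac{k(u)-k(-u)}{2\sinh(v\cdot u)},\qquad w(u):=k(u)-e^{v\cdot u}\tilde w(u)
\]
are even, smooth, and compactly supported in $\{v\cdot u\ne0\}$. If $\tilde w_t$ is formed along the path $(a_t,g_t+v)$, then $h=w_s+\tilde w_s$. Adding \eqref{eq:envelope} for the two paths yields \eqref{eq:boot} with $h_t=\partial_t(w_t+\tilde w_t)$.

\emph{Ad \ref{it:reflect}:} Take $w(u):=k(u)+k(-u)$. The second summand contributes to $w_t$ a function supported in $a_s+a_t-\supp h$, which does not meet $S$ for $t$ near $s$. The first contributes $k_t$, which is supported in $\supp h+a_t-a_s$ and satisfies $k_s=h$. This yields \eqref{eq:boot} with $h_t=\partial_tk_t$.

Since the $\ell_t$ are locally bounded in $L^1$ uniformly in $t$, \eqref{eq:boot} with $j=0$ gives $|\pair{\ell_{s'}-\ell_s,h}|\le C|s'-s|\,\norm{h}_{C^1}$. Applying this bound to the integrand in \eqref{eq:boot}, we improve it to $C|s'-s|^2\norm{h}_{C^2}$. Thus $s\mapsto\pair{\ell_s,h}$ is constant.
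\end{proof}

\begin{theorem}\label{thm:finite}
Let $d\ge2$.
\begin{enumerate}
\item\label{it:kink} If there are a Lipschitz path $(a_s,g_s)$ with $a_0\ne a_1$ and a vector $v\ne0$ such that $g_s,\,g_s+v\in\partial R(a_s)$ for all $s$, then $\mu_0$ admits no MAP loss.
\item\label{it:constraint} If $S\ne\R^d$, then $\mu_0$ admits no regular MAP loss.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Ad \ref{it:kink}:} By Lemma~\ref{lem:const}, a MAP loss would satisfy $L(a_0,\cdot)=L(a_1,\cdot)$ almost everywhere with respect to $\mu_0$. Then $a_1$ would be a Bayes estimate in a problem whose only MAP estimate is $a_0$.

\emph{Ad \ref{it:constraint}:} Let $\Pi$ be the metric projection onto $S$, and let $p$ be the projection of a point outside $S$. The normal cone of $S$ at $p$ is closed and is neither $\{0\}$ nor $\R^d$. Since $\R^d\setminus\{0\}$ is connected, this cone has a boundary point $n\ne0$. Put $z_0:=p+n\notin S$. There are points $z_1$ arbitrarily close to $z_0$ with $\Pi z_1\ne p=\Pi z_0$, and we choose one for which the segment $z_s:=(1-s)z_0+sz_1$ avoids $S$.

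For $\eps>0$, the path $a_s^\eps:=\prox_{\eps R}(z_s)$, $g_s^\eps:=(z_s-a_s^\eps)/\eps\in\partial R(a^\eps_s)$ is Lipschitz continuous. As $\eps\to0$, we have $a_s^\eps\to\Pi z_s$ by \cite[Thm.~2.2]{Bre73}, uniformly in $s$ because proximal maps are nonexpansive. Let $x$ be interior to $S$. Then $2\Pi z_s-x\notin S$ for all $s$, since otherwise the boundary point $\Pi z_s$ would be interior. For small $\eps$, the point $x$ therefore lies in the set $U$ of Lemma~\ref{lem:const}\,\ref{it:reflect}. If $L$ is a regular MAP loss, it follows that $L(a_0^\eps,x)=L(a_1^\eps,x)$. Letting $\eps\to0$ and then $x\to p$ gives $0=L(p,p)=L(\Pi z_1,p)>0$, a contradiction.
\end{proof}

\begin{example}\label{ex:kinks}
Condition \ref{it:kink} holds for every polyhedral $R$, with $a_s$ running along a kink or a facet and $g_s$ constant. This covers $\ell^1$ and anisotropic total variation penalties as well as uniform priors on polytopes. It also holds for $R(x)=\sum_kJ(x_k)$ as in Section~\ref{sec:setting} if $J$ is convex and $\partial J(s_0)$ contains two points $\sigma\ne\sigma'$. Indeed, let $z_s$ run through an interval on which $\prox_J$ takes different values at the endpoints, put $p_s:=\prox_J(z_s)$, and take
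\[
a_s=(s_0,p_s,0,\dots,0),\qquad g_s=(\sigma,z_s-p_s,0,\dots,0),\qquad v=(\sigma'-\sigma,0,\dots,0).
\]
\end{example}

\section{Infinite-dimensional priors}\label{sec:infinite}

We return to series priors and let $d=\infty$. Log-concavity of $\rho$ is not assumed in the first two subsections.

\subsection{High frequencies as nuisance parameters}

The only property of non-Gaussian densities that we need is the following.

\begin{lemma}\label{lem:gap}
If the law of $\xi_1$ is not Gaussian, then there are $q>0$ and $\eta\in\R$ such that
\[
V(s):=J(s)+\tfrac q2(s-\eta)^2
\]
has a unique minimizer $\alpha$, and $\alpha$ differs from the mean $m$ of the probability measure $\nu(\di s)\propto e^{-V(s)}\di s$.
\end{lemma}
\begin{proof}
For $(\tau,q)\in\R\times(0,\infty)$, define
\[
\Lambda(\tau,q):=\log\int e^{\tau s-qs^2/2-J(s)}\di s,\qquad \Gamma(\tau,q):=\max_{s}\big(\tau s-\tfrac q2s^2-J(s)\big).
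\]
The function $\Lambda$ is smooth. The function $\Gamma$ is finite and convex, hence locally Lipschitz and differentiable almost everywhere. Each maximizer $\alpha$ gives the subgradient $(\alpha,-\alpha^2/2)$, so at points of differentiability $\alpha$ is unique and this vector is the gradient.

Suppose that the claim fails. With $\eta=\tau/q$, we then have $\partial_\tau\Gamma=\alpha=m=\partial_\tau\Lambda$ almost everywhere, so that $\Lambda-\Gamma=c(q)$ depends only on $q$. Differentiating in $q$ gives
\[
c'(q)=-\tfrac12\int s^2\,\nu(\di s)+\tfrac12m^2=-\tfrac12\partial_\tau^2\Lambda(\tau,q)\qquad\text{almost everywhere}.
\]
Thus $\Lambda(\cdot,q)$ is a quadratic polynomial for some $q$. By uniqueness of Laplace transforms, $\rho$ is almost everywhere the exponential of a polynomial of degree at most two, and hence Gaussian.
\end{proof}

Fix such $q,\eta,\alpha,m,\nu$. Fix also a problem $(A,y)$ with $\Phi$, $I$, $\mu^y$ as in Section~\ref{sec:setting}, and second data $y'\in Y$. With $\theta(x):=\pair{y'-y,Ax}_Y$, the functional $I-\theta$ differs by a constant from that of the problem $(A,y')$. In particular, it has compact sublevel sets.

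For $\eps>0$ and $K\in\N$, we define for $t\in\R$ and $z\in\R^K$
\[
\Psi(t,z):=\frac q2\sum_{j=1}^K(z_j-\eta)^2+\frac12\big(\eps t+c(\bar z-m)\big)^2,\qquad \bar z:=\frac1K\sum_{j=1}^Kz_j,\qquad c:=\frac1{\eps(m-\alpha)}.
\]
With $Z_Nx:=(x_{N+1},\dots,x_{N+K})$, the potential
\begin{equation}\label{eq:PhiN}
\Phi_N(x):=\Phi(x)+\Psi(\theta(x),Z_Nx)
\end{equation}
belongs to a linear problem that arises from $(A,y)$ by appending $K+1$ scalar observations. As $N\to\infty$, the block $Z_Nx$ disappears from the norm of $X$ and turns into a nuisance parameter $z$. The posterior integrates it out and the MAP estimate optimizes it, which leads to
\begin{align*}
h_{\eps,K}(x)&:=\int\exp\Big(-\tfrac12\big(\eps\theta(x)+c(\bar z-m)\big)^2\Big)\,\nu^{\otimes K}(\di z)\in(0,1],\\
I_{\eps,K}(x,z)&:=I(x)+\sum_{j=1}^KJ(z_j)+\Psi(\theta(x),z).
\end{align*}
Let $\MAP_{\eps,K}$ be the set of first components of minimizers of $I_{\eps,K}$.

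\begin{lemma}\label{lem:nuisance}
Fix $\eps$ and $K$. Let $\mu_N$ be the posterior and $a^N$ any MAP estimate for \eqref{eq:PhiN}.
\begin{enumerate}
\item\label{it:post} For every $F\in L^1(\mu^y)$, we have $\int F\,\di\mu_N\to\int Fh_{\eps,K}\,\di\mu^y\big/\int h_{\eps,K}\,\di\mu^y$.
\item\label{it:map} Every subsequence of $\{a^N\}_{N\in\N}$ has a further subsequence that converges to a point of $\MAP_{\eps,K}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad \ref{it:post}:} The function $G:=e^{-\Psi}$ is bounded by $1$ and Lipschitz in $t$, uniformly in $z$. Set $\bar G(t):=\int G(t,z)\prod_j\rho(z_j)\,\di z$, so that $\bar G\circ\theta$ is a constant multiple of $h_{\eps,K}$. It suffices to show for $f\in L^1(\mu_0)$ that
\[
\int f(x)\,G(\theta(x),Z_Nx)\,\mu_0(\di x)\to\int f(x)\,\bar G(\theta(x))\,\mu_0(\di x).
\]
Replace $f$ by its conditional expectation given $x_1,\dots,x_M$ and $\theta$ by $\theta\circ P_M$. Then both sides agree for $N\ge M$ by independence. The errors caused by these replacements tend to zero as $M\to\infty$, uniformly in $N$, by martingale convergence and dominated convergence.

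\emph{Ad \ref{it:map}:} Comparison with $x=0$ gives $\Phi_N(a^N)+R(a^N)\le\Phi(0)+\Psi(0,0)$. Hence $R(a^N)$ and $Z_Na^N$ are bounded, and along a subsequence $a^N\to a$ and $Z_Na^N\to z$. For $N\ge M$,
\[
R(a^N)\ge\sum_{k\le M}J(a_k^N)+\sum_{j=1}^KJ(a^N_{N+j}).
\]
Since $J$ is lower semicontinuous and $M$ is arbitrary, $\liminf_N(\Phi_N+R)(a^N)\ge I_{\eps,K}(a,z)$.

Conversely, given $(x,z')$, let $x^N$ be obtained from $x$ by replacing $Z_Nx$ with $z'$. Then $x^N\to x$, because $x_k\phi_k\to0$ and $\phi_k\to0$. Moreover, $R(x^N)\le R(x)+\sum_jJ(z_j')$, so $\limsup_N(\Phi_N+R)(x^N)\le I_{\eps,K}(x,z')$. As $a^N$ minimizes $\Phi_N+R$, the pair $(a,z)$ minimizes $I_{\eps,K}$.
\end{proof}

For large $K$, the average $\bar z$ is close to $m$ under integration, but close to $\alpha$ under optimization. The constant $c$ was chosen so that this gap produces the linear term $-\theta$.

\begin{lemma}\label{lem:tilt}
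One can choose $K=K(\eps)$ such that $h_\eps:=h_{\eps,K(\eps)}$ and $\MAP_\eps:=\MAP_{\eps,K(\eps)}$ have the following properties as $\eps\to0$:
\begin{enumerate}
\item\label{it:h} $h_\eps\to1$ pointwise;
\item\label{it:Meps} if $\eps_n\to0$ and $a^n\in\MAP_{\eps_n}$, then a subsequence of $\{a^n\}_{n\in\N}$ converges to a point of $\MAP(A,y')$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad \ref{it:h}:} Let $\sigma^2$ be the variance of $\nu$, and take $K$ so large that $c^2\sigma^2/K\le\eps^2$. Then $1-e^{-s}\le s$ gives $1-h_{\eps,K}(x)\le\frac12\eps^2(\theta(x)^2+1)$.

\emph{Ad \ref{it:Meps}:} Let $(a,z)$ minimize $I_{\eps,K}$ and put $\delta:=c(\bar z-\alpha)$. We compare with $(x,\alpha,\dots,\alpha)$ for arbitrary $x\in X$ and use $c(\alpha-m)=-1/\eps$ to obtain
\begin{equation}\label{eq:compare}
I(a)+\sum_{j=1}^K\big(V(z_j)-V(\alpha)\big)+\tfrac12\big(\eps\theta(a)+\delta-\tfrac1\eps\big)^2\le I(x)+\tfrac12\big(\eps\theta(x)-\tfrac1\eps\big)^2 .
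\end{equation}
The function $V$ is lower semicontinuous, grows superlinearly, and has the unique minimizer $\alpha$. For every $\beta>0$ there is thus a $\kappa>0$ with $V(s)-V(\alpha)\ge\kappa(|s-\alpha|-\beta)$ for all $s$. Taking $x=0$ in \eqref{eq:compare} shows that
\[
|\bar z-\alpha|\le\beta+\frac{I(0)+1/(2\eps^2)}{\kappa K}.
\]
We can therefore enlarge $K$ so that $|\delta|\le\eps^2$ for all minimizers. Expanding the squares in \eqref{eq:compare} and dropping nonnegative terms on the left now gives
\[
I(a)-\theta(a)\le I(x)-\theta(x)+\eps+\tfrac12\eps^2\theta(x)^2\qquad\text{for all }x\in X.
\]
Hence $\{a^n\}_{n\in\N}$ is a minimizing sequence for $I-\theta$, whose sublevel sets are compact.
\end{proof}

\subsection{Decoupling and non-existence of MAP losses}\label{sec:noloss}

The two lemmas show that the posterior for one set of data can be paired with the MAP estimate for any other.

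\begin{theorem}\label{thm:decouple}
Let the law of $\xi_1$ be non-Gaussian, let $(A,y)$ be a linear problem, and let $y'\in Y$. Then there are linear problems, each obtained from $(A,y)$ by appending finitely many scalar observations, such that
\begin{enumerate}
\item their posteriors converge weakly to $\mu^y$;
\item the distance of their MAP estimates from $\MAP(A,y')$ tends to zero.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\eps=1/n$ and $K=K(\eps)$. By Lemma~\ref{lem:nuisance}, we can choose $N$ so large that all MAP estimates for \eqref{eq:PhiN} are within $1/n$ of $\MAP_\eps$, and that $\mu_N$ is within $1/n$ of the normalization of $h_\eps\mu^y$ in a metric for weak convergence. The claims now follow from Lemma~\ref{lem:tilt}.
\end{proof}

\begin{remark}
Let $\rho$ be log-concave and non-Gaussian, and let $x^\circ,z^\circ\in S$ be arbitrary. Take $Ax=p\,(x_1,\dots,x_M)$, $y=Ax^\circ$, and $y'=Az^\circ$, with first $M$ and then $p$ large. Theorem~\ref{thm:decouple} yields a problem with finitely many data whose posterior is concentrated arbitrarily close to $x^\circ$, while all its MAP estimates are arbitrarily close to $z^\circ$.
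\end{remark}

The following theorem is the main result of this section. Since the loss is only measurable in $x$ and may be unbounded, weak convergence does not suffice, and we go back to the lemmas.

\begin{theorem}\label{thm:rigid}
Let the law of $\xi_1$ be non-Gaussian, and let $L$ be a loss that is lower semicontinuous in its first argument. Let $A_0$ be any bounded linear operator from $X$ to a separable Hilbert space. Then $L$ fails to induce the MAP estimate in some problem obtained from $(A_0,0)$ by appending finitely many scalar observations.
\end{theorem}
\begin{proof}
Assume the contrary. Let $Ax:=(A_0x,x_1)$ and $\MAP^t:=\MAP(A,(0,t))$. We first show that
\begin{equation}\label{eq:meet}
\MAP^t\cap\MAP^{t'}\ne\emptyset\qquad\text{for all }t,t'\in\R.
\end{equation}
To this end, we apply the above construction with $y=(0,t)$ and $y'=(0,t')$. Let $r$ be the posterior risk and $b$ a Bayes estimate for $(A,y)$, so that $L(b,\cdot)\in L^1(\mu^y)$.

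Fix $\eps$ and $K=K(\eps)$, and let $a^N$ be a Bayes estimate for \eqref{eq:PhiN}. By assumption, it is a MAP estimate, so along a subsequence $a^N\to a^\eps\in\MAP_\eps$. Let $F_M(x):=\min\{M,\inf_{N\ge M}L(a^N,x)\}$, where $N$ runs through this subsequence. For $N\ge M$,
\[
\int F_M\,\di\mu_N\le\int L(a^N,\cdot)\,\di\mu_N\le\int L(b,\cdot)\,\di\mu_N .
\]
By Lemma~\ref{lem:nuisance}\,\ref{it:post}, it follows that $\int F_Mh_\eps\,\di\mu^y\le\int L(b,\cdot)h_\eps\,\di\mu^y\le r(b)$. The functions $F_M$ increase to a limit that is at least $L(a^\eps,\cdot)$ by lower semicontinuity. Hence
\[
\int L(a^\eps,\cdot)\,h_\eps\,\di\mu^y\le r(b).
\]
By Lemma~\ref{lem:tilt}, along some sequence $\eps\to0$ we have $a^\eps\to a\in\MAP^{t'}$ and $h_\eps\to1$. Fatou's lemma gives $r(a)\le r(b)$. Thus $a$ is a Bayes estimate for $(A,y)$ and therefore belongs to $\MAP^t$, which proves \eqref{eq:meet}.

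Now choose $s_-<s_+$ with $J(s_\pm)<\infty$. Comparing $a\in\MAP^t$ with $s_\pm\phi_1$ shows that $(a_1-t)^2\le(s_\pm-t)^2+C$ with $C$ independent of $t$. Consequently, $a_1\ge s_+-o(1)$ as $t\to\infty$ and $a_1\le s_-+o(1)$ as $t\to-\infty$. This contradicts \eqref{eq:meet}.
\end{proof}

Taking $A_0=0$ shows that no lower semicontinuous loss works for all problems with finitely many data. The proof also applies verbatim to priors proportional to $e^{-W}\mu_0$ with continuous $W\ge0$, by adding $W$ to $\Phi$, so independence of the coefficients can be relaxed in this way.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $d=1$ and sufficiency for $2\le d<\infty$ follow from Proposition~\ref{prop:positive}. Let $2\le d<\infty$. If $\rho$ vanishes somewhere, then $S\ne X$ by log-concavity, and Theorem~\ref{thm:finite}\,\ref{it:constraint} applies. If $\rho$ is positive but not differentiable, then Theorem~\ref{thm:finite}\,\ref{it:kink} applies by Example~\ref{ex:kinks}.

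Let $d=\infty$, and choose weights $\omega_k>0$ such that $A_0x:=\{\omega_kx_k\}_{k\in\N}$ defines a bounded operator into $\ell^2$. As $A_0$ is injective, so is every operator obtained from it by appending observations. Theorem~\ref{thm:rigid} therefore excludes non-Gaussian $\rho$. If $\rho$ is Gaussian, then $R$ is half the squared Cameron--Martin norm. By the Cameron--Martin formula \cite[Cor.~2.4.3]{Bog98}, the posterior shifted by the unique minimizer $\hat a$ of $I$ is proportional to $e^{-\norm{Au}^2/2}\mu_0(\di u)$. Hence $\hat a$ is the posterior mean, and $L(a,x):=\norm{A_0(a-x)}_{\ell^2}^2$ is a regular MAP loss.
\end{proof}

\subsection{Data drawn from the model}

The data in \eqref{eq:PhiN} were chosen to expose the gap between $m$ and $\alpha$ and are unlikely under the model. For the priors most used in practice, the MAP estimate also fails for typical data. The hypothesis below holds for uniform priors and for all Besov priors with $1\le p<\infty$, $p\ne2$.

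\begin{theorem}\label{thm:typical}
Let $\rho$ be even and log-concave, and let $J(s)/s^2$ tend to $0$ or to $\infty$ as $s\to0$. Then there is a $\delta>0$ such that for every $\eps>0$, some bounded linear $A:X\to\R^n$ has the following properties. If $x\sim\mu_0$ and $y=Ax+e$ with independent standard Gaussian noise $e$, then
\begin{enumerate}
\item\label{it:good} some estimator $\hat x(y)\in S$ satisfies $\norm{\hat x(y)-x}<\eps$ with probability at least $1-\eps$;
\item\label{it:bad} with probability at least $\frac12$, every $a\in\MAP(A,y)$ satisfies $\norm{a-x}\ge\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
We choose parameters $M$, $p$, $K$ large, in this order. Let $\Sigma_K:=K^{-1/2}\sum_{k=M+1}^{M+K}x_k$. This variable is independent of $x_1$, has the variance $\sigma_\rho^2$ of $\rho$, and is asymptotically normal. We observe $px_k$ for $2\le k\le M$ and, in addition,
\[
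(y_1,y_2)=
\begin{cases}
\big(x_1+e_1,\ px_1+\Sigma_K+e_2\big)&\text{if }J(s)/s^2\to0,\\
\big(px_1+e_1,\ p^2(x_1+\Sigma_K)+e_2\big)&\text{if }J(s)/s^2\to\infty.
\end{cases}
\]
In both cases, $x_1,\dots,x_M$ can be estimated with error of order $1/p$, uniformly in $K$. Projecting these estimates onto the interval $\supp\rho$ and setting all other coefficients to zero gives \ref{it:good}.

Let $a$ be a MAP estimate and $s:=K^{-1/2}\sum_{k=M+1}^{M+K}a_k$. By Jensen's inequality, $(a_1,s)$ minimizes the sum of $J(a_1)+KJ(s/\sqrt K)$ and the misfit of $(y_1,y_2)$. For fixed $p$, these data are bounded in probability as $K\to\infty$.

In the first case, $KJ(s/\sqrt K)\to0$ locally uniformly in $s$. The competitor given by $a_1^*:=\prox_J(y_1)$ and $s^*:=y_2-pa_1^*$ therefore shows that $a_1$ minimizes the strongly convex function $J+\frac12(\cdot-y_1)^2$ up to an error that vanishes in probability. Hence $a_1-x_1$ converges in probability to $\prox_J(x_1+e_1)-x_1$. This variable does not depend on $M$ or $p$. It vanishes only if $e_1\in\partial J(x_1)$, which has probability zero.

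In the second case, $KJ(s/\sqrt K)\to\infty$ uniformly on $\{|s|\ge\beta\}$ for every $\beta>0$. Comparison with $(0,0)$ shows that $s\to0$ in probability. Minimizing over $a_1$ for the given $s$ yields
\[
a_1=\prox_{\lambda J}\big(\lambda(py_1+p^2y_2-p^4s)\big),\qquad\lambda:=(p^2+p^4)^{-1}.
\]
As $\lambda\to0$, the nonexpansive maps $\prox_{\lambda J}$ converge to the projection $\Pi$ onto $\supp\rho$. Letting $K\to\infty$ and then $p\to\infty$, we find that $a_1-x_1$ converges in law to $\Pi(x_1+\sigma_\rho\zeta)-x_1$ with independent $\zeta\sim\mathcal N(0,1)$. This variable is again almost surely nonzero.

Since $\norm{a-x}$ dominates a fixed multiple of $|a_1-x_1|$, claim \ref{it:bad} follows.
\end{proof}

Consider any bounded loss satisfying
\begin{equation}\label{eq:uniform}
\lim_{\delta\to0}\ \sup_{\norm{a-x}\le\delta}L(a,x)=0,\qquad \inf_{\norm{a-x}\ge\delta}L(a,x)>0\quad\text{for all }\delta>0 .
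\end{equation}
In the experiments of Theorem~\ref{thm:typical}, the optimal risk averaged over $x$ and $y$ tends to zero, while that of the MAP estimate stays bounded away from zero. Thus the MAP estimate is not even Bayes optimal up to a constant factor. This remains true if the loss changes with the experiment, as long as its bound and \eqref{eq:uniform} are uniform. There is no conflict with the consistency result of \cite[Sec.~6]{CHKP19}, where the forward operator is fixed.

\section{Convex losses for uniform priors}\label{sec:convex}

Finally, we fix the forward operator and allow the loss to depend on it, as in \eqref{eq:BL}. Let $\rho$ be uniform on $[-1,1]$ and $d\in\N\cup\{\infty\}$. Since $S$ is compact, every regular loss is bounded and satisfies \eqref{eq:uniform}.

\begin{theorem}\label{thm:convex}
Let $A$ be injective, and let $L$ be a bounded loss that is convex in its first argument and satisfies \eqref{eq:uniform}. Then there is a nonempty open set of data for which no MAP estimate is a Bayes estimate.
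\end{theorem}
\begin{proof}
Let $C_k:=\max_{x\in S}|\pair{Ax,A\phi_k}_Y|$ and $\theta_k:=\pair{y,A\phi_k}_Y$. For finite $N\le d$ and $T>0$, consider the data with
\begin{equation}\label{eq:data}
C_1<\theta_1<C_1+1,\qquad \theta_k>C_k+T\quad\text{for }2\le k\le N.
\end{equation}
They form an open set, which is nonempty because $A\phi_1,\dots,A\phi_N$ are linearly independent. For such data, the partial derivatives of $\Phi$ with respect to the coefficients satisfy on $S$
\[
-(2C_1+1)<\partial_1\Phi<0,\qquad \partial_k\Phi<-T\quad\text{for }2\le k\le N .
\]
Every MAP estimate $a$ therefore has $a_k=1$ for $k\le N$. By conditioning on the remaining coefficients, we also see that under the posterior, $t:=1-x_1\in[0,2]$ has a density bounded by a constant $B$ depending only on $C_1$, and that $1-x_k$ has mean at most $1/T$ for $2\le k\le N$.

This has two consequences. First, $t\ge1/(2B)$ with probability at least $\frac12$, so \eqref{eq:uniform} gives $r(a)\ge c_0>0$ with $c_0$ independent of $N$, $T$, and $y$. Second, $\tilde x:=a-t\phi_1\in S$ satisfies
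\[
\int\norm{\tilde x-x}\,\mu^y(\di x)\le\frac1T\sum_{k\le N}\norm{\phi_k}+2\sup_{z\in S}\norm{z-P_Nz}.
\]
By compactness of $S$, the right-hand side becomes arbitrarily small if first $N$ and then $T$ are large. By \eqref{eq:uniform}, so does $\beta:=\int L(\tilde x,x)\,\mu^y(\di x)$.

Let $s\in(0,1)$ and $\bar L:=\sup L$. If $t\ge s$, then $a-s\phi_1$ is a convex combination of $a$ and $\tilde x$ with weight $1-s/t\le1-s/2$ on $a$. If $t<s$, it is a convex combination of $a-2\phi_1\in S$ and $\tilde x$ with weight $(s-t)/(2-t)\le s/2$ on the former. The second case has probability at most $Bs$. Convexity of the loss thus yields
\[
r(a-s\phi_1)\le\big(1-\tfrac s2\big)r(a)+\tfrac12B\bar Ls^2+\beta\le r(a)-\tfrac s2\big(c_0-B\bar Ls\big)+\beta .
\]
Choosing $s<c_0/(B\bar L)$ and then $N$ and $T$ large, we obtain $r(a-s\phi_1)<r(a)$.
\end{proof}

\begin{remark}
Only finitely many components of the data enter \eqref{eq:data}. The proof therefore also applies to white noise data if $\sum_k\norm{A\phi_k}_Y<\infty$, and \eqref{eq:data} is then an event of positive probability.

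Convexity cannot be dropped from Theorem~\ref{thm:convex}. If the vectors $A\phi_k$ are orthogonal, then the posterior is a product measure. With the loss $L_1$ from Proposition~\ref{prop:positive}\,\ref{it:one}, the regular loss $\sum_k2^{-k}L_1(a_k,x_k)$ then induces the MAP estimate for all data.
\end{remark}

\section{Conclusion}

We have determined for which log-concave series priors the MAP estimate is a Bayes estimator for a loss that does not depend on the experiment. In finite dimensions $d\ge2$, this is a matter of smoothness and support of the prior. In infinite dimensions, it characterizes Gaussian priors, for which the MAP estimate is the conditional mean. For the uniform priors of \cite{CHKP19}, the generalized MAP estimate is a Bayes estimator neither for a lower semicontinuous loss that is independent of the forward operator, nor for a regular convex loss adapted to a given injective one. Being a most likely point in the sense of small balls and being an optimal decision are thus different properties in infinite dimensions.

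Some questions remain. For finite-dimensional log-concave priors without product structure, Proposition~\ref{prop:positive} and Theorem~\ref{thm:finite} do not decide the case of isolated kinks, such as $R(x)=|x|$. The loss in Proposition~\ref{prop:positive}\,\ref{it:smooth} has infinite risk if $A$ is not injective, and we do not know the finite-dimensional classification when such operators are included. Finally, our results do not exclude non-convex losses that depend on the forward operator; Theorem~\ref{thm:typical} only shows that such losses cannot be uniformly bounded and satisfy \eqref{eq:uniform} uniformly over all experiments.

\end{document}
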